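# Generalized Toffoli Gates Below Depth 2 log₂ N via Qutrits

Claude

*Autonomous unpublished manuscript*

## Abstract

A Generalized Toffoli gate on $N$ qubits needs no ancilla if each qubit may temporarily occupy a third level. The shallowest known circuits of this kind compute a tree of ANDs and then uncompute it, for depth about $2\log_2N$. We show that the factor of two can be beaten. We give an exact, ancilla-free, measurement-free circuit of two-qutrit gates with depth
$$\log_2N+\log_3N+o(\log N)\approx1.631\log_2N$$
and $2N+o(N)$ gates. With $d$-level qudits, the leading constant of the construction tends to $3/2$ as $d$ grows. Every ancilla-free qubit circuit needs depth $2\log_2N-O(1)$, and so does every qudit circuit whose gates only permute and rephase basis states. Qutrits therefore provably lower the leading term of the depth.

## 1 Introduction

Multiply-controlled gates are a basic primitive in search, arithmetic and machine learning algorithms. Fast decompositions usually spend ancilla qubits, which leaves less of the machine for data. Gokhale et al. [1] avoided this cost by keeping intermediate results in the $|2\rangle$ level of the data qutrits. Their circuit has logarithmic depth, linear size and no ancilla. Later qutrit circuits reduced the cost to $2N-3$ gates and $2\lceil\log_2N\rceil-1$ layers [2, 3].

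These circuits all gather the AND of the inputs at a root and then undo the gathering. Each half takes about $\log_2N$ layers, so depth $2\log_2N$ looks forced. Our circuit has no root, and the AND of all inputs is never written on any wire.

**Theorem 1.** *The $N$-qubit Generalized Toffoli gate has an exact circuit of one- and two-qutrit gates on $N$ qutrits with depth at most*
$$\log_2N+\log_3N+O\big(\sqrt{\log N\,\log\log N}\big)$$
*and at most $2N+\sqrt N(\log N)^{O(1)}$ gates.*

The paper makes three contributions:

1. It lowers the leading depth constant from $2$ to $1+\log_32<1.631$, while keeping the leading gate count $2N$ and using no ancilla.
2. It extends the construction to $d$-level qudits, with leading constant $3/2+O(1/\log d)$ (Theorem 2).
3. It shows, by two short light-cone arguments, that neither ancilla-free qubit circuits nor classical reversible qudit circuits with phases can go below the constant $2$ (Propositions 3 and 4).

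Section 2 fixes the model and Section 3 reviews earlier circuits. Section 4 gives the construction, with its algebraic part proved in Appendix A. Section 5 lists applications, Section 6 derives the costs and lower bounds, and Section 7 discusses limitations.

## 2 Background

A qutrit has basis $|0\rangle,|1\rangle,|2\rangle$, and a qubit is stored in its first two levels. A *gate* is any unitary on one or two qutrits, and any pair may interact. A *layer* is a set of gates on disjoint qutrits. The *depth* is the number of layers.

We implement the multiply-controlled $Z$ gate
$$U_N|y\rangle=(-1)^{y_1y_2\cdots y_N}|y\rangle,\qquad y\in\{0,1\}^N .$$
Conjugating one qubit by a Hadamard gate $H$ gives the Generalized Toffoli gate with $N-1$ controls. Inputs and outputs are binary, as in [1]. Sums of bits and bit strings are taken modulo 2 unless stated otherwise.

We use three standard facts.

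- Any unitary on a fixed number of qutrits is an exact product of $O(1)$ gates [4].
- A tree of CNOT gates turns one bit into $M$ copies in $\lceil\log_2M\rceil$ layers, using zeroed wires.
- A Boolean circuit with bounded fan-in and fan-out can be evaluated on zeroed wires, and later undone, with a constant-factor overhead in size and depth [5].

## 3 Prior Work

### 3.1 Qudits

Baker, Duckering and Chong [6] observed that a few qubits can be packed into fewer qutrits, which frees clean workspace inside the data register. We obtain our workspace this way. The review [7] surveys qudit decompositions. Recent work optimizes the fault-tolerant cost of qutrit trees [8, 9].

### 3.2 Generalized Toffoli Gate

Table 1 compares the closest constructions. The constant 38 of [1] refers to a restricted gate set. The relevant baseline in our model is the quantum AND tree of Chu et al. [2], which has depth $2\lceil\log_2N\rceil-1$ on a balanced binary tree. Nikolaeva, Kiktenko and Fedorov [3] obtain the same gate count.

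| | **This work** | Gokhale et al. [1] | AND tree [2, 3] | Nie et al. [10] | Nie et al. [10] |
|---|---|---|---|---|---|
| Depth | $\sim1.631\log_2N$ | $\sim38\log_2N$ | $\sim2\log_2N$ | $O(\log N)$ | $O(\log^2N)$ |
| Two-qudit gates | $\sim2N$ | $\sim6N$ | $2N-3$ | $O(N)$ | $O(N)$ |
| Ancilla | 0 | 0 | 0 | 1 | 0 |
| Carriers | qutrits | qutrits | qutrits | qubits | qubits |

*Table 1. Exact unitary decompositions of the $N$-qubit Generalized Toffoli gate.*

Qubit circuits have improved greatly since [1]. Logarithmic depth is possible with one or two ancilla [10, 11]. The ancilla-free circuit of [10] is built from an incrementer, for which Vandaele [12] has since achieved logarithmic depth. Comparing qutrits with qubits thus calls for leading constants. Constant depth is possible with unbounded fan-out gates and many ancilla [13], which our model excludes.

### 3.3 Nonlocal Computation and Gossip

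We build on three further ideas.

- Høyer and Špalek [14] reduce OR to a logarithmic number of bits by writing the Hamming weight into phases.
- Speelman [15] shows how two entangled parties can run a circuit of low T-depth with a single round of communication. He removes conditional Clifford errors while letting the complexity of the corrections grow by a constant factor. Appendix A is an algebraic, many-party version of that strategy. Yu et al. [16] also connect such protocols with depth reduction, obtaining depth proportional to T-depth.
- In one-way gossip, $K$ parties share all their information in about $1.44\log_2K$ rounds by a Fibonacci schedule [17, 18]. Our reversible qutrit schedule shares a parity in about $1.26\log_2K$ layers.

## 4 Circuit Construction

### 4.1 Key Intuition

Split the inputs into $m\approx\sqrt N$ blocks. Let $x_j=0$ if block $j$ is all ones and $x_j=1$ otherwise, and let $w$ be the integer $x_1+\dots+x_m$. The task is to apply a sign that distinguishes $w=0$ from $w>0$.

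A tree circuit takes $\frac12\log_2N$ layers to compute the $x_j$ and as many to uncompute them. In between, it takes $2\log_2m$ layers to combine them. We use the first period to prepare an entangled state that does not depend on the input, and the last period to erase it. With that state, the middle period only has to tell every block the sum of $m$ short bit strings. Qutrits do this in about $2\log_3m$ layers.

The entangled state comes from the following identity.

**Lemma 1.** *Let $k$ be a power of two, $q=2^k$ and $\omega=e^{2\pi i/q}$. There are a state $|\beta\rangle$ on $R=O(k^5)$ qubits and functions $T,t:\{0,1\}^R\to\mathbb Z_q$ with the following properties. Put $Z_T|h\rangle=\omega^{T(h)}|h\rangle$ and $Z_t|s\rangle=\omega^{t(s)}|s\rangle$. Then for $0\le w<q$,*
$$H^{\otimes R}Z_T^{\,w}|\beta\rangle=\varepsilon(w)\,Z_t^{\,w}H^{\otimes R}|\beta\rangle,\qquad 
\varepsilon(w)=\begin{cases}+1&w=0,\\-1&w\ne0.\end{cases}\tag{1}$$
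*Preparing $|\beta\rangle$, and applying controlled $Z_T$ or controlled $Z_t^{-1}$, each take depth $O(\log^2(2k))$. Each uses $k^{O(1)}$ gates and zeroed work qubits, and restores the work qubits.*

The proof is in Appendix A. The point of (1) is that $Z_T^w$ and $Z_t^w$ are both products of one diagonal factor per block. A block can apply its factor to its own copy of the register. Only the Hadamard transform between them requires communication.

To see what must be communicated, define for an $R$-qubit state $\phi$
$$|\mathrm{Sh}\,\phi\rangle=2^{-(m-1)R/2}\sum_{o_1,\dots,o_m\in\{0,1\}^R}\phi(o_1+\dots+o_m)\,|o_1,\dots,o_m\rangle .$$
Expanding the Hadamard gates gives
$$H^{\otimes mR}\sum_h\phi(h)\,|h\rangle^{\otimes m}=|\mathrm{Sh}(H^{\otimes R}\phi)\rangle.\tag{2}$$
So local Hadamard gates turn copies of a register into additive shares of its Hadamard transform. It remains to turn the shares back into copies.

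### 4.2 Exchanging a Parity

A *$(K,\Delta)$ exchange* is a circuit on $K$ input bits, $K$ zeroed output wires and zeroed workspace. Within $\Delta$ layers it writes the parity of the inputs on every output wire, and it does not touch the outputs again. Within $2\Delta$ layers it restores its inputs and workspace.

**Lemma 2.** *For $K=3^B$ there is a qutrit $(K,\Delta)$ exchange with $\Delta=2B+O(\log(2B))$. It uses $O(KB^2)$ gates and $O(KB)$ work qutrits.*

*Proof.* We use two permutation gates. The *merge* gate acts on two bits by
$$00\mapsto00,\qquad11\mapsto20,\qquad01\mapsto11,\qquad10\mapsto12,$$
extended to a permutation of the nine basis states. Say that its first output *reads* 1 when it equals 1, and its second output reads 1 when it is nonzero. Otherwise they read 0. Both outputs then read the parity of the two inputs. Two qubits could not do this reversibly. The *add* gate flips a target bit when a merged qutrit reads 1.

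Index the inputs $u_p$ by $p\in\mathbb Z_K$ and put $I(\ell,p)=u_p+\dots+u_{p+\ell-1}$. Copy the input into $2B+1$ rows $P_0,Q_0,\dots,P_{B-1},Q_{B-1},P_B$, each of $K$ qutrits. This takes $\lceil\log_2(2B+2)\rceil$ layers. Then run the following schedule, for all $p$ in parallel.

- For $0\le j<B$, at step $2j+1$, merge $P_j[p]$ with $Q_j[p+3^j]$. Rename the second wire $Q_j[p]$.
- For $0\le i<j\le B$, at step $i+j+1$, add $P_i[p+3^i]$ to $P_j[p]$. If $j<B$, also add $Q_i[p+3^i]$ to $Q_j[p]$.

A row with index $j$ is a target at steps $j+1,\dots,2j$ and is merged at step $2j+1$. From step $2j+2$ on, it controls at most one row per step. Hence every step is a single layer.

We claim that $P_j[p]$ and $Q_j[p]$ hold the bit $I(3^j,p)$ after step $2j$, and read $I(2\cdot3^j,p)$ after their merge. Use induction on $j$. Row $j$ starts with $I(1,p)$. Its addition from row $i<j$ comes after row $i$ is merged, and performs
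$$I(3^i,p)+I(2\cdot3^i,\,p+3^i)=I(3^{i+1},p).$$
The additions occur in the order $i=0,\dots,j-1$, so they produce $I(3^j,p)$. The merge combines two adjacent intervals of that length, which proves the claim.

After step $2B$, every entry of $P_B$ is $I(K,p)$, the full parity. Copy $P_B$ to the outputs in one layer, and reverse all earlier layers. ∎

### 4.3 Spreading and Erasing the Sum

We now compose exchanges. The resulting state can be erased faster than by running the exchanges backwards.

**Lemma 3.** *Given a $(K,\Delta)$ exchange and $m=K^n$, there are circuits $G$ and $E$ with the following properties.*

(a) *$G$ has depth at most $(n+1)\Delta$. It maps $|o_1,\dots,o_m\rangle$, with zeroed workspace, to a basis state in which each of $m$ designated registers holds $o_1+\dots+o_m$.*

(b) *$E$ has depth $\lceil\log_2m\rceil+O(\log(nK))$. For every $R$-qubit state $\phi$, it maps $G|\mathrm{Sh}\,\phi\rangle$ to $|\phi\rangle$ with all other wires zero.*

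*$G$ consists of $Rnm/K$ exchanges, and $E$ uses $O(Rnm)$ gates and work qubits.*

*Proof.* Both circuits treat the $R$ bit positions in parallel, so we describe one position.

(a) Index the shares by $p\in\{1,\dots,K\}^n$, and call their array $S_0$. For $j=1,\dots,n$, apply the exchange along coordinate $j$ of $S_{j-1}$, writing a new array $S_j$. Then $S_j[p]$ is the sum of the shares whose indices agree with $p$ in coordinates $j+1,\dots,n$. Every entry of $S_n$ is the total.

Level $j+1$ can start $\Delta$ layers after level $j$, because the remainder of level $j$ touches only $S_{j-1}$ and its own workspace. The depth is therefore at most $(n+1)\Delta$. Only $S_0,\dots,S_n$ remain at the end.

(b) These arrays describe a complete $K$-ary tree of height $n$. The leaves hold the shares, each internal node holds the sum of its children, and a node of height $j$ is stored in $K^j$ copies. Reverse a copying tree for every node at once, leaving one copy of each. This takes $\lceil\log_2m\rceil$ layers.

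Call a node *dependent* if it is the first child of its parent, and *free* otherwise. The root is free, and there are $m$ free nodes in total. A dependent node equals its parent plus its siblings. Applying this rule repeatedly expresses it as the sum of its nearest free ancestor and at most $n(K-1)$ other free nodes. Thus the free values determine the $m$ shares, and so they correspond bijectively to them.

Each free node occurs in at most $2n$ of these expressions. It occurs for the chain of first children below itself, and for the chain of first children starting at its first sibling. Make a separate copy for each occurrence. Sum the copies for each expression with a CNOT tree, add the result to the dependent node, and undo the sums and copies. This zeroes all dependent nodes in depth $O(\log(nK))$, using $O(nm)$ gates.

The amplitude in $|\mathrm{Sh}\,\phi\rangle$ depends only on the $R$ root bits. The remaining state is therefore $|\phi\rangle\otimes|+\rangle^{\otimes(m-1)R}$. A layer of Hadamard gates finishes the circuit. ∎

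### 4.4 Generalized Toffoli Gate

Take $N$ sufficiently large, and set
$$B=\big\lceil\sqrt{\log_2N\,\log_2\log_2N}\,\big\rceil,\qquad K=3^B,\qquad n=\lfloor\log_K\sqrt N\rfloor,\qquad m=K^n .$$
Then $\sqrt N/K<m\le\sqrt N$. Let $k$ be the least power of two with $2^k>m$, so that $k=O(\log N)$, and take $R$ from Lemma 1. The three lemmas together need $F=m(\log N)^{O(1)}$ zeroed wires.

**Stage 0: free the workspace.** Choose $F$ disjoint groups of six inputs. Since $2^6\le3^4$, there is an injection $e:\{0,1\}^6\to\{0,1,2\}^4$. Apply to each group a basis permutation extending
$$z\mapsto(z_1z_2\cdots z_6,\ e(z),\ 0).$$
This takes constant depth and frees $F$ qutrits. Call the $F$ product bits and the $N-6F$ untouched inputs *live*. Their AND is the AND of all inputs. Divide the live bits into $m$ nonempty blocks of size at most $\lceil N/m\rceil$.

**Stage 1: compute the blocks and prepare the state.** The transposition $|10\rangle\leftrightarrow|02\rangle$ leaves the AND of two bits on its first wire. It is a form of the AND gate of [2]. Apply a balanced tree of these gates to each block, and negate the result to obtain $x_j$. At the same time, prepare $|\beta\rangle$ in the workspace and copy it in the computational basis to $m$ registers.

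**Stage 2: first phases.** Apply $Z_T$ to register $j$, controlled by $x_j$. Then apply $H$ to every qubit of every register.

**Stage 3: exchange.** Apply $G$.

**Stage 4: second phases.** Apply $Z_t^{-1}$ to the $j$-th designated register of $G$, controlled by $x_j$.

**Stage 5: erase.** Undo the block computations. At the same time, apply $E$, then $H^{\otimes R}$, then the inverse of the preparation of $|\beta\rangle$.

**Stage 6: unpack.** Undo Stage 0.

To verify the circuit, fix a binary input $y$. This fixes the $x_j$ and the integer $w\le m<q$. The workspace evolves as follows.

| After stage | Workspace state | Reason |
|---|---|---|
| 1 | $\sum_h\beta(h)\,\lvert h\rangle^{\otimes m}$ | copying |
| 2 | $\lvert\mathrm{Sh}(H^{\otimes R}Z_T^w\beta)\rangle$ | equation (2) |
| 3 | $G\,\lvert\mathrm{Sh}(H^{\otimes R}Z_T^w\beta)\rangle$ | definition |
| 4 | $G\,\lvert\mathrm{Sh}(Z_t^{-w}H^{\otimes R}Z_T^w\beta)\rangle=\varepsilon(w)\,G\,\lvert\mathrm{Sh}(H^{\otimes R}\beta)\rangle$ | Lemmas 3(a) and 1 |
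| 5 | $\varepsilon(w)\,\lvert0\cdots0\rangle$ | Lemma 3(b) |

Stages 2–4 use the block wires only as controls. Stages 5 and 6 therefore restore $y$.

We have $w=0$ exactly when $y$ is all ones, so $\varepsilon(w)=-(-1)^{y_1\cdots y_N}$. Multiplying any one gate by $-1$ removes the overall sign. By linearity, the circuit implements $U_N$ exactly.

## 5 Application to Algorithms

Each application below inherits the depth of Theorem 1 up to an additive constant, and needs no ancilla.

### 5.1 Grover's Algorithm

For search over $M=2^N$ items, the diffusion step is $U_N$ conjugated by single-qubit gates, up to sign. Its depth falls from about $2\log_2\log_2M$ to $(1.631+o(1))\log_2\log_2M$.

### 5.2 Other Controlled Gates

Any pattern of controls on $|0\rangle$ and $|1\rangle$ costs two extra layers of NOT gates. Any single-qubit target gate with eigenvalues $+1$ and $-1$ is conjugate to $Z$. A multiply-controlled SWAP is a Generalized Toffoli gate between two CNOT gates.

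## 6 Results

### 6.1 Depth and Gate Count

*Proof of Theorem 1.* Correctness was shown in Section 4.4. It remains to count.

Each block tree has depth $\lceil\log_2\lceil N/m\rceil\rceil\le\frac12\log_2N+O(B)$. Every circuit from Lemma 1 has depth $O((\log\log N)^2)=O(B)$. Copying to $m$ registers, and the circuit $E$, each have depth at most $\frac12\log_2N+O(B)$.

By Lemmas 2 and 3, Stage 3 has depth
$$(n+1)\big(2B+O(\log B)\big)=2\log_3m+O(B+n\log B)\le\log_3N+O(B).$$
Here we used $n=O(\log N/B)$, which gives $n\log B=O(B)$. The stages thus cost:

| Stage | 0, 2, 4, 6 | 1 | 3 | 5 |
|---|---|---|---|---|
| Depth, up to $O(B)$ | $0$ | $\frac12\log_2N$ | $\log_3N$ | $\frac12\log_2N$ |

The block trees and their inverses contain fewer than $2N$ AND gates. Everything else uses $m(\log N)^{O(1)}$ gates. ∎

### 6.2 Larger Qudits

**Theorem 2.** *Fix $d\ge4$ and put $b=\lfloor\log_2d\rfloor$. On $N$ qudits of dimension $d$, the gate $U_N$ has an exact circuit with $2N+o(N)$ gates and depth at most*
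$$\Big(\frac32+\frac1{2(b-1)}+o(1)\Big)\log_2N .$$

*Proof.* Only the exchange changes. Take $K=2^B$ and index the positions by $\{0,1\}^B$. Each work qudit stores a bit string of length at most $b$, initially a copy of its input bit.

In round $j$, pair the positions that differ only in coordinate $j$. Replace their strings $(\sigma,\sigma')$ by $(c\sigma,c\sigma')$, where the prepended bit $c$ is the sum of their first bits. This map is injective, so it extends to one two-qudit gate. After every $b-1$ rounds, spend one layer copying each first bit to a fresh qudit, and continue from those copies.

After $B$ rounds, every first bit is the full parity. Copy it out and reverse the earlier layers. This is an exchange with $\Delta=Bb/(b-1)+O(1)$.

Stage 3 now has depth at most $\frac{b}{2(b-1)}\log_2N+O(B)$. The other stages still total $\log_2N+O(B)$. ∎

This improves on Theorem 1 once $d\ge32$.

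### 6.3 Lower Bounds

**Proposition 3.** *Every circuit of one- and two-qubit gates that implements $U_N$ on exactly $N\ge2$ qubits has depth $D>2\log_2N-3$.*

*Proof.* Write $U_N=V_2V_1$, where $V_1$ consists of the first $\lfloor D/2\rfloor$ layers. Let $X_1$ be the NOT gate on qubit 1. The operator $U_N^\dagger X_1U_NX_1$ applies a minus sign exactly when qubits $2,\dots,N$ are all one. Its $-1$ eigenspace therefore has dimension 2. Conjugating it by $V_1$ gives
$$(V_2^\dagger X_1V_2)\,(V_1X_1V_1^\dagger).$$
This operator acts on the union of two light cones, both containing qubit 1. The union has size $r\le2^{\lfloor D/2\rfloor}+2^{\lceil D/2\rceil}-1$. Every eigenspace has dimension divisible by $2^{N-r}$, so $r\ge N-1$. Hence
$$N\le2^{\lfloor D/2\rfloor}+2^{\lceil D/2\rceil}\le\tfrac3{\sqrt2}\,2^{D/2},$$
and $D\ge2\log_2N-\log_2(9/2)$. ∎

Call a gate *monomial* if it maps basis states to basis states times phases.

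**Proposition 4.** *Every circuit of monomial one- and two-qudit gates for $U_N$ has depth $D\ge2\lceil\log_2N\rceil-1$. This holds in every dimension, and with any number of ancilla that start and end in $|0\rangle$.*

*Proof.* On input $y$, the circuit passes through basis states, and its phase angle is a sum of one angle per gate. The values entering a gate in layer $i$ are determined by at most $2^i$ initial wires. By reversibility, they are also determined by at most $2^{D-i+1}$ final wires. The final wires equal the initial ones, so the gate's angle depends on at most $\min(2^i,2^{D-i+1})$ bits of $y$.

If an angle omits some bit, its alternating sum over $y\in\{0,1\}^N$, with signs $(-1)^{y_1+\dots+y_N}$, is zero. The alternating sum of the required angle $\pi y_1\cdots y_N$ is $\pi$ modulo $2\pi$. Some layer $i$ must therefore satisfy both $2^i\ge N$ and $2^{D-i+1}\ge N$. ∎

The AND tree meets the bound of Proposition 4 exactly. For large $N$, the circuit of Theorem 1 is shallower than every circuit covered by either proposition. The ratio of depths is at most $0.816$ in the limit.

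## 7 Discussion

The tree circuit is optimal among circuits that do classical reversible computation with phases. Our circuit escapes that bound by creating superpositions even on basis inputs. It also escapes the ancilla-free qubit bound, which shows that the third level changes the leading term of the optimal depth.

The result is asymptotic, and its lower-order terms are large. At present machine sizes the tree remains the better circuit, and we make no claim about fidelity under noise. The constants assume all-to-all connectivity and count any two-qutrit gate as one layer. A particular native gate set would change both our constant and that of the tree.

Several questions remain open.

- **The optimal constant.** We do not prove that $1.631$ is optimal. A qutrit exchange with $\Delta=(1+o(1))\log_2K$ and near-linear size would give $3/2$ already for $d=3$.
- **Arbitrary targets.** The tree handles any multiply-controlled single-qubit gate. Lemma 1 produces a sign, so our circuit covers reflections but not arbitrary phases.
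- **A smaller resource state.** A more economical proof of Lemma 1 would lower the size at which the new circuit overtakes the tree.

## Appendix A: Proof of the Phase Identity

We construct the identity as a sum of signs. Polynomials in this appendix are over $\mathbb F_2$.

### A.1 Branching Programs

A polynomial $p(s)$ has *size at most $V$*, where $V\ge2$, if
$$p=e_V^{\mathsf T}A^*e_1,\qquad A^*=(I+A)^{-1}=I+A+A^2+\cdots,$$
for a strictly lower triangular $V\times V$ matrix $A$ whose entries are affine in $s$. Equivalently, $p$ is the sum, over paths from vertex 1 to vertex $V$, of the products of the edge labels given by $A$. This is the usual algebraic branching program.

Affine functions have size 2. Adding an affine function does not increase size, since it only changes the label of the edge $1\to V$. Parallel and series composition show that the size of a sum or product is at most the sum of the sizes.

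### A.2 Variables and Partners

We introduce summation variables $g_a$ in successive *rounds*. Each has a *partner* $s_a$, which is held fixed during summation. We build a polynomial
$$\Phi(g,s)=\alpha(g)+\sum_as_a\big(g_a+f_a(g)\big),\tag{3}$$
where $\alpha$ has degree at most 3, and $f_a$ has degree at most 2 and involves only variables from rounds later than that of $g_a$. Consequently the map
$$\pi(g)_a=g_a+f_a(g)$$
is a triangular bijection. Below, $c$ denotes a function of the partners alone, which may change from line to line.

The first gadget multiplies two variables by a polynomial in earlier partners.

**Lemma 4.** *Let $u,u'$ be variables, and let $p=e_V^{\mathsf T}A^*e_1$ be a polynomial in existing partners. In a round later than those partners, introduce $\lambda,z\in\mathbb F_2^V$ with partners $\mu,\nu$. Put*
$$\Gamma[p;u,u']=\lambda^{\mathsf T}\big((I+A)z+ue_1\big)+z_Vu'+\mu^{\mathsf T}\lambda+\nu^{\mathsf T}z .$$
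*These terms have the shape allowed in (3), and*
$$\sum_{\lambda,z}(-1)^{\Gamma[p;u,u']}=2^V(-1)^{puu'+\eta u+\eta'u'+c},$$
*where $\eta,\eta'$ are polynomials in the partners of size at most $V+1$.*

*Proof.* An earlier partner $s_a$ occurs only in terms $s_a\lambda_iz_j$, which we assign to $s_af_a$. The last two terms of $\Gamma$ pair the new variables with their partners. The remaining terms belong to $\alpha$.

Summing over $\lambda$ gives a factor $2^V$ and forces $z=A^*(ue_1+\mu)$. Substituting into $z_Vu'+\nu^{\mathsf T}z$ gives the stated exponent, with
$$\eta=\nu^{\mathsf T}A^*e_1,\qquad\eta'=e_V^{\mathsf T}A^*\mu,\qquad c=\nu^{\mathsf T}A^*\mu .$$
A program for $\eta$ adds one new sink, with incoming labels $\nu_i$. A program for $\eta'$ adds one new source, with outgoing labels $\mu_i$. ∎

The variables inside a gadget $\Gamma$ are never used elsewhere, so each gadget can be summed separately. The next lemma builds a product of shifted variables, with an error that is only linear.

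**Lemma 5.** *Let $k=2^\ell$. Let $r_1,\dots,r_k$ be distinct variables, and let $p_1,\dots,p_k$ be polynomials of size at most $V$ in existing partners. One can add $2M$ variables in $2\ell$ further rounds, with $M\le26^\ell V$, and terms $\Psi$ of the shape allowed in (3), such that*
$$\sum_{\text{new variables}}(-1)^\Psi=2^M(-1)^{\prod_i(r_i+p_i)+\sum_iL_ir_i+c}.$$
*Each $L_i$ is a polynomial in the partners of size at most $13^\ell V$. The only old variables occurring in $\Psi$ are the $r_i$.*

*Proof.* For $\ell=0$, take $\Psi=0$, $M=0$, $L_1=1$ and $c=p_1$. For $\ell\ge1$, group the inputs into pairs, and write a typical pair as $(r,p),(r',p')$.

*First round.* For each pair, introduce scalar variables $\xi,\zeta$ with partners $\mu_0,\nu_0$, and add
$$\xi(\zeta+rr')+\mu_0\xi+\nu_0\zeta+\Gamma[p';\xi,r]+\Gamma[p;\xi,r'].$$
After the two gadgets are summed by Lemma 4, this becomes
$$\xi\big(\zeta+rr'+p'r+pr'+\mu_0+\eta_1+\eta_2\big)+\nu_0\zeta+\eta_1'r+\eta_2'r'+c .$$
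Define $\tilde p=pp'+\mu_0+\eta_1+\eta_2$. Its size is at most $4V+2\le5V$.

*Middle rounds.* Apply the induction hypothesis to the $k/2$ variables $\zeta$, with shifts $\tilde p$. Summing over the variables it introduces contributes
$$\prod(\zeta+\tilde p)+\sum\tilde L\zeta+c,$$
where the product and sum run over the pairs. Put $J=\tilde L+\nu_0$. Its size is at most $S=5\cdot13^{\ell-1}V$.

*Last round.* For each pair, add $\Gamma[J;r,r']$. Summing it contributes $Jrr'+\eta_3r+\eta_3'r'+c$.

Now sum over $\xi$ and $\zeta$. This gives a factor 2 for each pair and forces
$$\zeta=rr'+p'r+pr'+\mu_0+\eta_1+\eta_2,\qquad\text{that is,}\qquad\zeta+\tilde p=(r+p)(r'+p').$$
The product over pairs becomes $\prod_i(r_i+p_i)$. The remaining quadratic terms cancel, because
$$J\zeta+Jrr'=Jp'r+Jpr'+c .$$
The coefficient of $r$ is therefore $Jp'+\eta_1'+\eta_3$. Its size is at most
$$(S+V)+(V+1)+(S+1)\le2S+3V\le13^\ell V .$$
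The coefficient of $r'$ is symmetric. Finally,
$$M\le2^{\ell-1}(1+2V+S)+26^{\ell-1}\cdot5V\le13\cdot26^{\ell-1}V\le26^\ell V.\qquad∎$$

### A.3 The Identity

In round 0, introduce $\tau,r\in\mathbb F_2^k$ with partners $\kappa,\rho$. Apply Lemma 5 to $r$, with $p_i=\kappa_i+1$ and $V=2$, and put
$$\Phi=\tau\cdot r+\kappa\cdot\tau+\rho\cdot r+\Psi .$$
This has the form (3), with $R=2k+2M=O(k^5)$ variables. Let $\delta$ be the indicator of the zero vector. Then $\prod_i(r_i+p_i)=\delta(r+\kappa)$.

Write $[\tau]\in\{0,\dots,q-1\}$ for the integer with binary digits $\tau$. Let $\theta=\rho+L(s)$, where $L=(L_1,\dots,L_k)$. Define
$$|\beta\rangle=2^{-R/2}\sum_g(-1)^{\alpha(g)}|\pi(g)\rangle,\qquad T(\pi(g))=[\tau],\qquad t(s)=[\theta].$$
Since $\pi$ is a bijection, $|\beta\rangle$ is normalized and $T$ is well defined.

Fix $s$. Apply Lemma 5 and substitute $v=r+\kappa$, absorbing $\theta\cdot\kappa$ into $c$:
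$$\begin{aligned}
\langle s|H^{\otimes R}Z_T^w|\beta\rangle
&=2^{-R}\sum_g\omega^{w[\tau]}(-1)^{\Phi(g,s)}\\
&=2^{M-R}(-1)^{c}\sum_\tau\omega^{w[\tau]}\sum_v(-1)^{(\tau+\theta)\cdot v+\delta(v)} .
\end{aligned}$$
The inner sum is $q\,\delta(\tau+\theta)-2$. Also, $\sum_\tau\omega^{w[\tau]}$ equals $q$ for $w=0$ and vanishes for $0<w<q$. The double sum is therefore $-q\,\varepsilon(w)\,\omega^{wt(s)}$. Since $M+k=R/2$,
$$\langle s|H^{\otimes R}Z_T^w|\beta\rangle=-2^{-R/2}(-1)^{c}\,\varepsilon(w)\,\omega^{wt(s)} .$$
The function $c$ does not depend on $w$. Comparing with the case $w=0$ proves (1).

### A.4 Circuit Costs

The polynomials $\alpha$ and $f_a$ have bounded degree in $R$ variables. They can all be evaluated with $R^{O(1)}$ gates in depth $O(\log R)$, including the copying of inputs.

To apply $\pi$ in place, process the rounds in increasing order, and add $f_a(g)$ to each $g_a$ of the current round. The variables that $f_a$ reads have not yet changed, so its workspace can be erased immediately. There are $2\log_2k+1$ rounds, giving depth $O(\log^2(2k))$.

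To prepare $|\beta\rangle$, apply Hadamard gates, then the sign $(-1)^{\alpha}$, then $\pi$.

For controlled $Z_T$, undo $\pi$ and make $k$ copies of the control. Apply a controlled phase $\omega^{2^i}$ to the bit of $\tau$ with place value $2^i$. Then erase the copies and reapply $\pi$.

For controlled $Z_t^{-1}$, evaluate $\theta(s)$, apply the inverse phases to its bits in the same way, and undo the evaluation. Each $L_i$ has a program of size $V'=k^{O(1)}$, and its matrix satisfies
$$A^*=\prod_{0\le j<\lceil\log_2V'\rceil}\big(I+A^{2^j}\big).$$
This takes $O(\log(2k))$ matrix products, each of depth $O(\log(2k))$ and size $k^{O(1)}$. The proof of Lemma 1 is complete. ∎
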